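\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde{O}}

\title{The Complexity of Second-Order Regret\\ in Adversarial Bandits with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regret achievable in adversarial bandits when the losses of the best policy have quadratic variation at most $Q$. The result covers every feedback graph with self-loops and every finite policy class. Over long horizons the minimax regret is $\sqrt{dQ}+d$, up to factors logarithmic in the horizon and the number of policies. Here $d$ is the independence number for an undirected graph, the size of the largest acyclic induced subgraph for a directed graph, and an eluder dimension for a policy class. The upper bound holds with high probability against adaptive adversaries. The algorithm runs in time polynomial in the horizon and the number of policies, and is not told $d$. The lower bound shows that second-order regret obeys a different law from worst-case and first-order regret: side observations that are as good as full information for those two can be worthless for this one.
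\end{abstract}

\section{Introduction}

We study adversarial bandits with side information. There are $K$ actions, a set $\cX$ of contexts and $N\ge 2$ policies $\pi_1,\dots,\pi_N:\cX\to[K]$, where $[K]=\{1,\dots,K\}$. Each context $x$ comes with a directed graph $G_x$ on the actions that contains all self-loops. In round $t\in[T]$ the adversary announces a context $x_t$ and the learner selects a distribution over actions. Knowing this distribution and the past, the adversary selects losses $\ell_t:[K]\to[0,1]$. The learner then draws an action $A_t$ and is shown the losses of its out-neighbours in $G_{x_t}$. With $\ell_{i,t}=\ell_t(\pi_i(x_t))$, her regret is
\[
R_T=\max_{i\in[N]}R_T(i),\qquad R_T(i)=\sum_{t=1}^T\bigl(\ell_t(A_t)-\ell_{i,t}\bigr).
\]
A single context with one policy per action gives the feedback-graph model of \citet{MS11}, which ranges from the $K$-armed bandit to full information. Many contexts with only self-loops give the contextual bandit. The worst-case regret is $\tO(\sqrt{\alpha T})$ for a graph with independence number $\alpha$ \citep{ACDK15}, and $O(\sqrt{KT\log N})$ for contextual bandits \citep{ACFS02}.

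\citet{GL16} asked how far such guarantees can be refined under partial feedback. For the $K$-armed bandit they proved lower bounds for high-probability, first-order and second-order regret, and they exhibited full-information guarantees with no bandit analogue. Their second-order gap was closed up to logarithms by \citet{BCL18}, and their high-probability gap for adaptive adversaries by \citet{BCC26}. With side information there is a broader question: which property of the feedback sets the price of each refinement? We answer it for second-order bounds.

\paragraph{First-order bounds}
These replace $T$ by the loss $L^*_T$ of the best policy, and they cost essentially nothing. \citet{ABL18} obtained $\tO(\sqrt{KL^*_T})$ for contextual bandits, ignoring lower-order terms. For graphs, \citet{LST18} and \citet{LLZ20} obtained $\sqrt{L^*_T}$ rates in terms of the clique partition number. Recently \citet{ZZLM26} proved an expected regret of $\tO(\sqrt{\alpha L^*_T}+\alpha)$ on every fixed strongly observable graph, directed or not.

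\paragraph{Second-order bounds}
The quadratic variation of policy $i$ is
\[
Q_T(i)=\sum_{t=1}^T(\ell_{i,t}-\mu_i)^2,\qquad \mu_i=\frac1T\sum_{t=1}^T\ell_{i,t}\,.
\]
It is at most the total loss of the policy and may be far smaller. Let $\cV_{Q,T}$ be the set of sequences of contexts and losses on which some best policy has $Q_T(i)\le Q$, and put
\[
R^*(Q,T)=\inf_{\text{learners}}\ \sup_{\cV_{Q,T}}\ \E[R_T]\,.
\]
Following \citet{HK10,HK11}, the two extreme graphs are understood. The rate is $\tO(\sqrt Q+1)$ with full information \citep{SL14} and $\tO(\sqrt{KQ}+K)$ with bandit feedback \citep{WL18}. We know of no second-order bound that profits from a general graph. For contextual bandits, \citet{WLA20} showed that there are policy classes on which accurate loss predictions still leave a regret polynomial in $T$.

One parameter accounts for all these cases. Say that policy $j$ \emph{observes} policy $i$ in context $x$ if $\pi_i(x)$ is an out-neighbour of $\pi_j(x)$ in $G_x$. Let $O_x(i)$ be the set of such $j$, so that $i\in O_x(i)$. Given a nonempty $\cY\subseteq\cX$, call a set of policies \emph{acyclic} if it can be listed as $i_1,\dots,i_r$ so that
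\begin{equation}\label{eq:acyclic}
\text{for every $k$ there is an $x\in\cY$ with}\quad O_x(i_k)\cap\{i_1,\dots,i_{k-1}\}=\emptyset\,.
\end{equation}
Let $d(\cY)$ be the largest size of an acyclic set.

\begin{theorem}\label{thm:main}
Let $d=d(\cX)\ge2$, $Q>0$ and $T\ge 9d(Q+d^2/Q)$. Then, with $\Gamma=\log(NT)\log T$ and a universal constant $C$,
\[
\frac{\sqrt{dQ}+d}{136}\;\le\;R^*(Q,T)\;\le\;C\bigl(\sqrt{dQ\,\Gamma}+d\,\Gamma\bigr)\,.
\]
\end{theorem}

For a fixed graph, $d$ is the largest number of vertices that induce no directed cycle other than loops. It equals $\alpha$ if the graph is undirected. For directed graphs this quantity appears in the analysis of Exp3-SET \citep{ACGMMS17}, where a better algorithm replaces it by $\alpha$. Theorem~\ref{thm:main} shows that for second-order bounds no algorithm can do so.

For contextual bandits with two actions, reversing the list in \eqref{eq:acyclic} shows that $d-1$ is the policy eluder dimension \citep{RV13,FRSX21}, maximised over the reference policy $\pi_{i_1}$ in the class. For example, $d=1+\log_2N$ for parities and $d=N$ for thresholds. An eluder dimension is also known to affect variance-dependent regret in stochastic contextual bandits with a well-specified reward model \citep{JQRW24}. We make no such assumption.

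\paragraph{High-probability bounds}
The upper bound of Section~\ref{sec:upper} is stronger than Theorem~\ref{thm:main} requires. It holds with high probability against adaptive adversaries and depends only on the contexts that actually occur. It also applies when the variation is measured around arbitrary predictions, in the sense of \citet{RS13}. On an undirected graph it implies a high-probability version of the first-order bound of \citet{ZZLM26}, up to logarithms. The algorithm takes polynomial time, although computing $d$ is NP-hard.

\paragraph{Impossibility results}
Section~\ref{sec:lower} contains the lower bound and two consequences. On some graphs with $\alpha=1$, the second-order regret is as large as it would be with no side observations. And when $d\ge\sqrt T$, knowing that the best policy has variation at most $\sqrt T$ does not bring the regret below order $\sqrt T$.

\paragraph{Additional notation and key tools}
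For a vector $z$ and a set $S$ we write $z(S)=\sum_{i\in S}z_i$. The letter $C$ denotes universal constants. The algorithm is built on the following game. Fix integers $D\ge1$ and $n_0\ge0$. Each policy starts with $n_0$ tokens, and there is a budget that starts at $Dn_0$. Two moves are allowed.
\begin{itemize}[noitemsep]
\item \emph{Add.} Every policy gains a token, and the budget rises by $D$.
\item \emph{Remove at $(i,x)$}, permitted when policy $i$ holds a token. Every policy in $O_x(i)$ that holds a token loses one, and the budget falls by one.
\end{itemize}
The second move resembles the weight-subtraction step of local-ratio algorithms \citep{BBFR04}.

\begin{lemma}\label{lem:tokens}
If all removals use contexts in $\cY$ and $D\ge d(\cY)$, then no policy ever holds more tokens than the budget.
\end{lemma}

\begin{proof}
Let $c$ be the vector of tokens and $B$ the budget. We show by induction that $c(S)\le B$ for every acyclic set $S$. This suffices because singletons are acyclic. Since $|S|\le D$, the claim holds initially and is preserved by additions.

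Consider a removal at $(i,x)$, and let $S'$ be the members of $S$ that hold a token before it. If $S'$ meets $O_x(i)$, then $c(S)$ falls by at least one. Otherwise $i\notin S'$, and appending $i$ to the list of $S'$ shows that $S'\cup\{i\}$ is acyclic. In that case $c(S)=c(S')\le B-c_i\le B-1$ already before the move.
\end{proof}

The other tool is a standard form of the inequality of \citet{F75}.

\begin{lemma}\label{lem:freedman}
Let $(Y_t)$ be a martingale difference sequence with $Y_t\le1$, and let $\E_t$ denote the expectation given the past. With probability at least $1-e^{-\Lambda}$, for all $\tau$,
$\sum_{t\le\tau}Y_t\le\sum_{t\le\tau}\E_t[Y_t^2]+\Lambda$.
\end{lemma}

\begin{proof}
As $e^y\le1+y+y^2$ for $y\le1$, the process $\exp\sum_{t\le\tau}(Y_t-\E_t[Y_t^2])$ is a nonnegative supermartingale. Apply Ville's maximal inequality.
\end{proof}

\section{Second-Order Upper Bounds}\label{sec:upper}

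Taking $\delta=1/T$ in the next theorem gives the upper bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $T\ge3$, $Q>0$, $\delta\in(0,1)$ and $\Gamma=\log(NT/\delta)\log T$. There is an algorithm, tuned with $T$, $Q$ and $\delta$ only, such that against any adaptive adversary, with probability at least $1-\delta$, every policy $i$ with $Q_T(i)\le Q$ satisfies
\[
R_T(i)\le C\bigl(\sqrt{dQ\,\Gamma}+d\,\Gamma\bigr),\qquad d=d(\{x_1,\dots,x_T\})\,.
\]
If predictions $m_{i,t}\in[0,1]$ are announced together with $x_t$, then a variant has the same guarantee with $Q_T(i)$ replaced by $\sum_t(\ell_{i,t}-m_{i,t})^2$. Given the sets $O_{x_t}(i)$, both algorithms take a number of steps polynomial in $N$, $T$ and $\log(1/\delta)$, where solving one monotone scalar equation counts as a step.
\end{theorem}

For $K$ arms, bounds of this type come from the log-barrier \citep{FLLST16,WL18}, which \emph{plays} each arm with probability inversely proportional to its estimated lag behind the leader. This costs a factor $K$ in the complexity. We instead ensure that each policy is \emph{observed} with such a probability. To do so we keep exponential weights at several learning rates, as in multi-scale experts algorithms \citep{BDHN17}, and run the token game on each level. Additions keep the total weight of a level small. Removals raise the weight of the observers of a neglected policy. Lemma~\ref{lem:tokens} pays for all these changes.

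\paragraph{The base algorithm}
The inputs are a guess $D\in[2N]$ for $d$, a learning rate $\eta\in(0,1/256]$ and a confidence level $\delta$. Put
\[
J=\lceil\log_2(DT)\rceil,\qquad \Lambda=3\log(NT/\delta),\qquad w_k=2^{-k}.
\]
Note that $2\le J\le NT$ and $\Lambda\ge5$. Each level $k\in\{0,\dots,J-1\}$ has its own token game with $n_0=\lceil2\Lambda\rceil$, tokens $c_{k,i}$ and budget $B_k$. The remaining state consists of loss estimates $\hat L_i$, numbers $\rho_i$ and a scalar $\lambda$. Initially $\hat L_i=0$, $\rho_i=1$ and $\lambda=0$. At every moment the weights are
\begin{equation}\label{eq:weights}
z_{k,i}=\exp\bigl(\Lambda+w_k(\lambda-\eta\hat L_i)+b_{k,i}-c_{k,i}\bigr),\qquad
b_{k,i}=\frac{\Lambda}{128}\max\{0,\,w_k\rho_i-64\}\,.
\end{equation}
To \emph{normalise} means to reset $\lambda$ to the unique value for which $u=\sum_kw_kz_k$ is a probability vector. Round $t$ goes as follows, with $O_t=O_{x_t}$.
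\begin{enumerate}[leftmargin=2em]
\item Receive $x_t$ and predictions $m_t\in[0,1]^N$. Scan the policies, putting each into $S_t$ unless an earlier member of $S_t$ observes it. Abort if $|S_t|>D$.
\item Normalise. While one of the following moves is available, make it and normalise again.
\begin{itemize}[noitemsep]
\item If $z_k([N])>2D$, add on level $k$.
\item If $c_{k,i}\ge1$ and $z_k(O_t(i))<1/2$, remove at $(i,x_t)$ on level $k$.
\end{itemize}
Abort as soon as $c_{k,i}>B_k$ for some $k$ and $i$.
\item Let $u_t$ be the current $u$, $\bar m_t=\ip{u_t}{m_t}$ and $h_{i,t}=m_{i,t}-\bar m_t$. Play the action of a policy $I_t$ drawn from
\[
p_{i,t}=\Bigl(1-\frac1T\Bigr)u_{i,t}\,(1-20\eta h_{i,t})+\frac{\ind{i\in S_t}}{T|S_t|}\,.
\]
\item For each $i$ let $P_{i,t}=p_t(O_t(i))$, $y_{i,t}=\ell_{i,t}-m_{i,t}$ and
\[
\hat\ell_{i,t}=h_{i,t}+\frac{y_{i,t}\ind{I_t\in O_t(i)}}{P_{i,t}}\,.
\]
Increase $\hat L_i$ by $\hat\ell_{i,t}$ and replace $\rho_i$ by $\max\{\rho_i,1/P_{i,t}\}$.
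\end{enumerate}
Since $T\ge3$, $20\eta<1/12$ and $S_t$ meets every $O_t(i)$, we have
\begin{equation}\label{eq:basic}
\tfrac12u_{i,t}\le p_{i,t}\le\tfrac32u_{i,t}+\frac{\ind{i\in S_t}}{T|S_t|}\,,\qquad P_{i,t}\ge\frac1{DT}\ge w_J\,.
\end{equation}
The bonus $b_{k,i}$ is there for the high-probability bound. Rewarding a policy for its largest importance weight is an idea of \citet{ALNS17} and \citet{LLWZ20}. Here a bonus grows only on levels where the policy has negligible weight, so it costs almost nothing.

The next proposition allows arbitrary loss vectors in $[0,1]^N$, provided that drawing a policy in $O_t(i)$ reveals $\ell_{i,t}$. This freedom will let us transform the losses.

\begin{proposition}\label{prop:base}
The base algorithm aborts in round $t$ only if $d(\{x_1,\dots,x_t\})>D$, and it makes $O(DJ\Lambda+DJT+DT^2)$ moves in total. With probability at least $1-\delta$, for every policy $i$ and every completed round $\tau\le T$,
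\begin{equation}\label{eq:base}
\sum_{t\le\tau}(\ell_{I_t,t}-\ell_{i,t})\le\frac{7DJ\Lambda}{\eta}+1600\,\eta\sum_{t\le\tau}\bigl(y_{I_t,t}^2+y_{i,t}^2\bigr)\,.
\end{equation}
\end{proposition}

We first show that a policy that is rarely observed, relative to the scale of a level, has very little weight on that level.

\begin{lemma}\label{lem:cover}
After step~2 of round $t$, if $r=w_k/P_{i,t}>4$, then $z_{k,i}\le\exp\bigl(\Lambda(1-r/16)\bigr)$.
\end{lemma}

\begin{proof}
Let $g=\eta\hat L_i-\lambda-\Lambda\rho_i/128$. By \eqref{eq:weights}, on every level $l$,
\begin{equation}\label{eq:gap}
\log z_{l,i}+c_{l,i}=\Lambda-w_lg-\frac{\Lambda}{128}\min\{w_l\rho_i,64\}\in\bigl[\Lambda/2-w_lg,\ \Lambda-w_lg\bigr]\,.
\end{equation}
Suppose that $w_lg\le\Lambda/2$. If $c_{l,i}=0$, then $z_{l,i}\ge1$. If $c_{l,i}\ge1$, then $z_l(O_t(i))\ge1/2$ because no removal is available. In both cases \eqref{eq:basic} gives $P_{i,t}\ge w_l/4$.

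Now let $l$ be the largest integer with $w_l>4P_{i,t}$. Then $k\le l<J$ and $w_l\le8P_{i,t}$. By the previous paragraph $g>\Lambda/(2w_l)\ge\Lambda/(16P_{i,t})$. Hence $w_kg\ge r\Lambda/16$, and \eqref{eq:gap} on level $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
The statement on aborting follows from Lemma~\ref{lem:tokens} and the fact that $S_t$ is acyclic. Let $\E_t$ condition on everything that precedes the draw of $I_t$, including $\ell_t$, so that $\E_t[\hat\ell_{i,t}]=\ell_{i,t}-\bar m_t$. Sums over $t$ run up to $\tau$, and martingale increments are set to zero after an abort. Put
\[
H_t=\sum_iu_{i,t}h_{i,t}^2,\qquad V_t=\sum_iu_{i,t}y_{i,t}^2\,.
\]

\underline{Part 1: the potential.} Let $\Psi=\sum_k\bigl(B_k+z_k([N])\bigr)-\lambda$. Initially $z_k([N])\le Ne^{-\Lambda}\le1$, so $\Psi\le4DJ\Lambda$. The function $\Psi$ is convex in $\lambda$ with derivative $u([N])-1$, so normalising does not increase it. An addition changes $\Psi$ by at most $D-2D(1-1/e)$, and a removal by at most $-1+(e-1)/2$. Thus every move lowers $\Psi$ by at least $1/8$.

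Until the algorithm aborts, all budgets are nonnegative and $B_0\ge c_{0,i}$. Using $z\ge\log z$ we get, for every $i$,
\begin{equation}\label{eq:floor}
\Psi\ge c_{0,i}+\log z_{0,i}-\lambda\ge b_{0,i}-\eta\hat L_i\,.
\end{equation}
In particular step~2 always terminates. Step~4 multiplies $z_{k,i}$ by $e^{-\xi_{k,i}}$, where $\xi_{k,i}$ is $\eta w_k\hat\ell_{i,t}$ minus the increase of $b_{k,i}$. It therefore lowers $\Psi$ by $X_t=\sum_{k,i}z_{k,i}(1-e^{-\xi_{k,i}})$, with the weights taken after step~2. With $\hat L_i$ and $b_{0,i}$ evaluated after round $\tau$, this gives
\begin{equation}\label{eq:part1}
\sum_tX_t\le4DJ\Lambda+\eta\hat L_i-b_{0,i}\,.
\end{equation}

\underline{Part 2: a lower bound on $\sum_tX_t$.} Call the pair $(k,i)$ \emph{remote} in round $t$ if $r=w_k/P_{i,t}>64$, and \emph{regular} otherwise. For a remote pair, $|\xi_{k,i}|\le\eta(1+r)+\Lambda r/128\le\Lambda r/64$. Lemma~\ref{lem:cover} then gives
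\[
z_{k,i}\,e^{|\xi_{k,i}|}\le\exp\bigl(\Lambda(1-3r/64)\bigr)\le e^{-2\Lambda}.
\]
So replacing $z_{k,i}(1-e^{-\xi_{k,i}})$ by $\eta w_kz_{k,i}(\ell_{i,t}-\bar m_t)$ for all remote pairs in all rounds changes $\sum_tX_t$ by at most $2TNJe^{-2\Lambda}\le1$.

For a regular pair the bonus does not change, $|\xi_{k,i}|\le65\eta\le1/3$, and
\[
\E_t[\xi_{k,i}^2]\le2\eta^2w_k^2\bigl(h_{i,t}^2+y_{i,t}^2/P_{i,t}\bigr)\le\eta^2w_k\bigl(2h_{i,t}^2+128y_{i,t}^2\bigr)\,.
\]
Since $1-e^{-\xi}\ge\xi-\xi^2$ for $|\xi|\le1$, the regular pairs contribute to $X_t$ at least $U_t=\sum_{\rm reg}z_{k,i}(\xi_{k,i}-\xi_{k,i}^2)$. Moreover
\[
\E_t[U_t]=\eta\sum_{\rm reg}w_kz_{k,i}(\ell_{i,t}-\bar m_t)-W_t,\qquad
W_t=\sum_{\rm reg}z_{k,i}\E_t[\xi_{k,i}^2]\le\eta^2(2H_t+128V_t)\,.
\]
After step~2 the total weight is at most $Z=2DJ$. Hence $|U_t|\le Z/2$, and the Cauchy--Schwarz inequality gives $\E_t[U_t^2]\le(4/3)^2ZW_t\le2ZW_t$. Lemma~\ref{lem:freedman} with $Y_t=(\E_t[U_t]-U_t)/Z$ yields $\sum_t(\E_t[U_t]-U_t)\le2\sum_tW_t+Z\Lambda$. Altogether
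\begin{equation}\label{eq:part2}
\sum_tX_t\ge\eta\sum_t\bigl(\ip{u_t}{\ell_t}-\bar m_t\bigr)-\eta^2\sum_t(6H_t+384V_t)-2DJ\Lambda-1\,,
\end{equation}
where $\ell_t$ now denotes the vector $(\ell_{i,t})_i$.

The same estimates show that $|X_t|\le DJ+1$ on every outcome. Also $|\hat L_i|\le T(1+DT)$ by \eqref{eq:basic}. Together with \eqref{eq:floor}, this bounds the total decrease of $\Psi$ available to the moves and gives the stated number of moves.

\underline{Part 3: the comparator.} For each $i$ and each $l\in\{0,\dots,J\}$ apply Lemma~\ref{lem:freedman} to
\[
Y_t=256\,\eta w_l\bigl(\hat\ell_{i,t}-\E_t[\hat\ell_{i,t}]\bigr)\ind{P_{i,t}\ge w_l}\,.
\]
Here $|Y_t|\le256\eta\le1$ and $\E_t[Y_t^2]\le(256\eta)^2w_ly_{i,t}^2$. Given $\tau$, choose $l$ with $w_l\le1/\rho_i<2w_l$, where $\rho_i$ is evaluated after round $\tau$. This is possible by \eqref{eq:basic}, and all indicators up to round $\tau$ then equal one. Dividing by $256w_l$ gives
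\begin{equation}\label{eq:part3}
\eta\hat L_i-\eta\sum_t(\ell_{i,t}-\bar m_t)\le256\eta^2\sum_ty_{i,t}^2+\frac{\Lambda\rho_i}{128}\le256\eta^2\sum_ty_{i,t}^2+b_{0,i}+\frac\Lambda2\,.
\end{equation}

\underline{Conclusion.} Combining \eqref{eq:part1}, \eqref{eq:part2} and \eqref{eq:part3}, the bonus cancels and
\begin{equation}\label{eq:mid}
\sum_t\bigl(\ip{u_t}{\ell_t}-\ell_{i,t}\bigr)\le\frac{6DJ\Lambda+\Lambda/2+1}{\eta}+\eta\sum_t\bigl(6H_t+384V_t+256y_{i,t}^2\bigr)\,.
\end{equation}
It remains to pass from $u_t$ to the policy drawn. We have $\ell_{i,t}=\bar m_t+h_{i,t}+y_{i,t}$ and $\ip{u_t}{h_t}=0$, so
\[
\ip{p_t}{\ell_t}\le\ip{u_t}{\ell_t}-20\eta\sum_iu_{i,t}h_{i,t}(h_{i,t}+y_{i,t})+\frac1T\le\ip{u_t}{\ell_t}-10\eta H_t+10\eta V_t+\frac1T\,.
\]
By \eqref{eq:basic}, the conditional variance of $\ell_{I_t,t}$ is at most $\E_t[(\ell_{I_t,t}-\bar m_t)^2]\le3H_t+3V_t+1/T$. Lemma~\ref{lem:freedman} with $Y_t=\eta(\ell_{I_t,t}-\ip{p_t}{\ell_t})$ therefore gives
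\[
\sum_t\bigl(\ell_{I_t,t}-\ip{u_t}{\ell_t}\bigr)\le\eta\sum_t(13V_t-7H_t)+\frac\Lambda\eta+2\,.
\]
Adding this to \eqref{eq:mid} removes $H_t$ and leaves the term $397\eta\sum_tV_t$. Finally, apply Lemma~\ref{lem:freedman} to $Y_t=(\E_t[y_{I_t,t}^2]-y_{I_t,t}^2)/2$, for which $\E_t[Y_t^2]\le\E_t[y_{I_t,t}^2]/4$. With \eqref{eq:basic} this yields
\[
\sum_tV_t\le2\sum_t\E_t[y_{I_t,t}^2]\le4\sum_ty_{I_t,t}^2+8\Lambda\,.
\]
Since $\eta\le1/256$, the additive terms total at most $(6DJ\Lambda+2\Lambda)/\eta\le7DJ\Lambda/\eta$, which proves \eqref{eq:base}. We used Lemma~\ref{lem:freedman} $N(J+1)+3$ times, and $(N(J+1)+3)e^{-\Lambda}\le\delta$.
\end{proof}

To remove the learner's own errors from \eqref{eq:base} we add a small quadratic term to the losses, in the manner of \citet{HK10}, \citet{SL14} and \citet{WL18}. Predicting every loss by the last loss suffered is a device of \citet{BLLW19}.

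\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run the base algorithm with $D=1,2,4,\dots$, starting a fresh run in the current round whenever one aborts. The run with guess $D$ uses confidence $\delta/(2D)$, so \eqref{eq:base} holds in all runs with probability at least $1-\delta$. By Proposition~\ref{prop:base} every guess satisfies $D<2d\le2N$, and the total number of steps is polynomial. The regret bound is trivial if $d>T$. Otherwise $J\Lambda\le C\Gamma$ in every run. Put $\kappa=\min\{1,\sqrt{D\Gamma/Q}\}$. In the next two paragraphs, sums are over the rounds of one run, and $R$ is the regret against policy $i$ in that run.

\underline{Variation.} Let $f(v)=(v+\kappa v^2)/3$, which maps $[0,1]$ to $[0,1]$ and is $1$-Lipschitz there. Take $\eta=\kappa/28800$ and give the base algorithm the losses $f(\ell_{j,t})$. Predict all of them by $f(\ell_{I_{t-1},t-1})$, and by $f(0)$ in the first round of the run. Let $A=\sum_t(\ell_{I_t,t}-\mu_i)^2$ and $A'=\sum_t(\ell_{i,t}-\mu_i)^2$. The inequality $(v-v')^2\le2(v-\mu_i)^2+2(v'-\mu_i)^2$ gives
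\[
\sum_t\bigl(y_{I_t,t}^2+y_{i,t}^2\bigr)\le6A+2A'+4\,.
\]
Expanding the squares around $\mu_i$ and using \eqref{eq:base},
\[
(1+2\kappa\mu_i)R+\kappa(A-A')=3\sum_t\bigl(f(\ell_{I_t,t})-f(\ell_{i,t})\bigr)\le\frac{21DJ\Lambda}{\eta}+\frac\kappa6(6A+2A'+4)\,.
\]
The terms in $A$ cancel. As $A'\le Q_T(i)\le Q$, we obtain $R\le CD\Gamma/\kappa+2\kappa Q$.

\underline{Predictions.} Let $e_{j,t}=\ell_{j,t}-m_{j,t}$ and $\eta=\kappa/3200$. Give the base algorithm the losses $(\ell_{j,t}+\kappa e_{j,t}^2)/2$ and the predictions $m_{j,t}/2$. Then $|y_{j,t}|\le|e_{j,t}|$, and \eqref{eq:base} gives
\[
R+\kappa\sum_t\bigl(e_{I_t,t}^2-e_{i,t}^2\bigr)\le\frac{14DJ\Lambda}{\eta}+\kappa\sum_t\bigl(e_{I_t,t}^2+e_{i,t}^2\bigr)\,.
\]
Again $R\le CD\Gamma/\kappa+2\kappa Q$.

In both cases $R\le C(\sqrt{DQ\Gamma}+D\Gamma)$. Summing over the powers of two $D<2d$ completes the proof.
\end{proof}

\section{Second-Order Lower Bounds}\label{sec:lower}

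The lower bound holds for every graph and every policy class. The adversary is oblivious, and the learner may play actions that no policy recommends.

\begin{theorem}\label{thm:lower}
Let $d$ be an integer with $2\le d\le d(\cX)$, let $Q>0$ and let $T\ge9d(Q+d^2/Q)$. Then $R^*(Q,T)\ge(\sqrt{dQ}+d)/136$. For a fixed feedback graph, if also $T\ge5d^3$, every learner has expected regret at least $\sqrt{dQ}/128$ on some sequence where \emph{all} arms have variation at most $Q$.
\end{theorem}

As in \citet{WLA20}, time is cut into blocks and a good policy may be hidden in any one of them. An acyclic set lets us make observing that policy costly, while leaving the candidates of later blocks untouched.

\paragraph{Construction}
List an acyclic set of size $d$ in reverse order as $i_1,\dots,i_d$, and put $r=d-1$. For each $k\le r$ there is a context $x^k$ in which no $i_j$ with $j>k$ observes $i_k$. Let $a_k=\pi_{i_k}(x^k)$, and let $F_k$ be the set of actions that reveal the loss of $a_k$ in this context. Then
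\begin{equation}\label{eq:untouched}
a_k\in F_k\qquad\text{and}\qquad\pi_{i_j}(x^k)\notin F_k\quad\text{for all }j>k\,.
\end{equation}
Put $n=\lfloor T/d\rfloor$ and $s=\sqrt{Q/(2n)}$. Since $Q+d^2/Q\ge2d$, the assumption on $T$ gives $n\ge8(Q+d^2/Q)\ge16d$. In particular $s\le1/2$ and $ns\ge2d$. The game consists of $r$ blocks of $n$ rounds, with context $x^k$ in block $k$, followed by rounds in which all losses are $1/2$. In block $k$ every action outside $F_k$ has loss $1/2$. To \emph{stop} after a block means to set all later losses to $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\underline{Part 1: the term $d$.} In sequence $0$, all actions in $F_k$ have loss $1$ during block $k$, for every $k$. Sequence $k\ge1$ is the same, except that $a_k$ has loss $1/2-s$ during block $k$ and we stop after that block. By \eqref{eq:untouched}, policy $i_d$ is best in sequence $0$ and has constant loss. Policy $i_k$ is best in sequence $k$ and has variation at most $ns^2\le Q$. So all these sequences lie in $\cV_{Q,T}$, and on each of them the regret of every round is nonnegative.

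Let $q_k$ be the probability, under sequence $0$, that the learner plays in $F_k$ at some point in block $k$. If all $q_k\ge1/2$, her expected regret on sequence $0$ is at least $r/4\ge d/8$. Otherwise $q_k<1/2$ for some $k$. Sequences $0$ and $k$ give the same feedback up to the end of block $k$ unless she plays in $F_k$ during that block. Her expected regret on sequence $k$ is then at least $ns/2\ge d$. Hence $R^*(Q,T)\ge d/8$.

\underline{Part 2: the term $\sqrt{dQ}$.} Let $\epsilon=2\sqrt{r/n}\le1/2$. Define a law $\P_0$ on loss sequences as follows. In block $k$, actions in $F_k\setminus\{a_k\}$ have loss $1/2+s\epsilon$. Action $a_k$ has loss $1/2+s\sigma_t$, where the $\sigma_t\in\{-1,1\}$ are independent with mean $\epsilon$. We stop after the first block in which the $\sigma_t$ have a negative sum. The law $\P_k$ is the same, except that the signs in block $k$ have mean $-\epsilon$ and we stop after block $k$ at the latest. A block is \emph{live} if we have not stopped before it.

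Every sequence produced lies in $\cV_{Q,T}$. Indeed, if no live block has a negative sum, then $i_d$ is best and has constant loss. Otherwise the only such block is the last live one, say block $k$. No action has total loss below $n/2$ in an earlier block, and $a_k$ is the best action in block $k$. By \eqref{eq:untouched}, policy $i_k$ is then best, and its variation is at most $ns^2\le Q$.

Let $M_k$ be the number of rounds of block $k$ in which the learner plays in $F_k$, with $M_k=0$ if the block is not live. Comparing with $i_d$ under $\P_0$ and with $i_k$ under $\P_k$ gives
\begin{equation}\label{eq:two}
\E_0[R_T]\ge s\epsilon\sum_{k=1}^r\E_0[M_k],\qquad
\E_k[R_T]\ge s\epsilon\,\E_k\bigl[(n-M_k)\ind{\text{block $k$ is live}}\bigr]\,.
\end{equation}
If $\E_0[M_k]\ge1/(32\epsilon^2)$ for every $k$, then $\E_0[R_T]\ge sr/(32\epsilon)=s\sqrt{rn}/64$.

Otherwise fix a $k$ with $\E_0[M_k]<1/(32\epsilon^2)$. Let $E$ be the event that block $k$ is live and $M_k\le n/2$. By Chebyshev's inequality, each earlier block has a negative sum with probability at most $1/(n\epsilon^2)=1/(4r)$. By Markov's inequality, $\P_0(M_k>n/2)\le1/64$. Thus $\P_0(E)\ge3/4-1/64$.

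Consider the joint law of the losses before block $k$ and of the learner's actions and observations up to the end of block $k$. These variables determine $E$. Under $\P_0$ and $\P_k$, the conditional law of an observation differs only in the rounds counted by $M_k$. By the chain rule, the relative entropy between the two joint laws is
\[
\E_0[M_k]\,\epsilon\log\frac{1+\epsilon}{1-\epsilon}\le4\epsilon^2\,\E_0[M_k]\le\frac18\,.
\]
Pinsker's inequality gives $\P_k(E)\ge\P_0(E)-1/4\ge1/4$. By \eqref{eq:two}, $\E_k[R_T]\ge s\epsilon n/8=s\sqrt{rn}/4$.

In either case, some sequence in the support of one of these laws gives expected regret at least $s\sqrt{rn}/64\ge\sqrt{dQ}/128$.

\underline{Conclusion.} The first claim follows from $\max\{\sqrt{dQ}/128,\,d/8\}\ge(\sqrt{dQ}+d)/136$. For a fixed graph the arms $a_1,\dots,a_r$ are distinct, so in Part~2 each arm is noisy in at most one block. Its variation is at most $ns^2+rns^2\epsilon^2=(Q/2)(1+4r^2/n)$. This is at most $Q$ when $T\ge5d^3$, because then $n\ge4d^2$.
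\end{proof}

The proof bounds variations by squared deviations from $1/2$. The theorem therefore also applies to the second guarantee of Theorem~\ref{thm:upper}, with all predictions equal to $1/2$.

\paragraph{Impossibility results}
Under \emph{one-sided feedback}, playing arm $a$ reveals the losses of all arms $a'\ge a$. This graph has $\alpha=1$, so its worst-case and first-order regret match full information up to logarithms \citep{ACDK15,ZZLM26}. But it has no directed cycles other than loops, so $d=K$ and Theorem~\ref{thm:lower} gives the following.

\begin{corollary}
Under one-sided feedback with $2\le K\le Q$ and $T\ge18KQ$, we have $R^*(Q,T)\ge\sqrt{KQ}/136$. Up to logarithmic factors, this is the minimax regret with no side observations at all.
\end{corollary}

The second consequence covers short horizons.

\begin{corollary}\label{cor:short}
Let $d=d(\cX)\ge2$, $T\ge72$ and $Q\ge\min\{d,\sqrt T\}$. Then
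\[
R^*(Q,T)\ge\frac1{136}\min\bigl\{\sqrt{dQ},\,\sqrt{T/72}\bigr\}\,.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $d'=\min\{d,\lfloor\sqrt{T/18}\rfloor\}$ and $Q'=\min\{Q,T/(18d')\}$. We have $Q'\ge d'\ge2$, so $9d'(Q'+d'^2/Q')\le18d'Q'\le T$. If $d'=d$, then $d'Q'=\min\{dQ,T/18\}$. Otherwise $d'Q'\ge d'^2\ge T/72$.
\end{proof}

For two-action contextual bandits, and for graphs with $\alpha=1$, the worst-case regret is $\tO(\sqrt T)$. In these settings Theorem~\ref{thm:upper} and Corollary~\ref{cor:short} show that the minimax regret is $\min\{\sqrt{dQ},\sqrt T\}$ up to logarithms, for all $T\ge72$ and $Q\ge\min\{d,\sqrt T\}$.

\begin{remark}
We have not determined the logarithmic factors in Theorem~\ref{thm:main}. Some dependence on $\log N$ is needed already with full information. For policy classes in which $\log N$ is comparable to $d$, the remaining gap is polynomial in $d$. We also leave open the exact rate at short horizons for general graphs. Like the algorithm of \citet{WL18} for the variation of the best arm, ours is tuned using $Q$.
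\end{remark}

\end{document}
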